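\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\I{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The optimal tail bound for the condition number\\ of a randomly perturbed matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be an $n$ by $n$ matrix of norm at most $L$, where $n\le L\le n^{O(1)}$, and let $N_n$ be a random sign matrix. We show that, for the worst $M$, the probability that the least singular value of $M+N_n$ is at most $\eps$ has order
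$$\max_{t=1,2,\dots} n^{-t(t-1)/4}\min\big(1,\eps (L/\sqrt n)^t\big),$$
up to an exponentially small additive error. This determines the optimal exponents in a theorem of Tao and Vu, and closes the gap between their bounds and an example of Jain, Sah and Sawhney. The upper bound holds for all i.i.d.\ subgaussian noise.
\end{abstract}

\section{Introduction}

\subsection{The condition number}
Let $\sigma_1(M)\ge\dots\ge\sigma_n(M)$ be the singular values of a real $n$ by $n$ matrix $M$. Its \emph{condition number} is
$$\kappa(M):=\sigma_1(M)/\sigma_n(M).$$
A floating point solution of $Mx=b$ can lose about $\log\kappa(M)$ digits. Thus, when $\kappa(M)=n^B$, the exponent $B$ tells us how much precision the computation needs.

\subsection{Effect of noise}
In the smoothed analysis of Spielman and Teng \cite{ST}, the input $M$ is replaced by $M+N_n$, where $N_n$ is random. One expects the noise to make a large condition number unlikely, whatever $M$ is. As $\sigma_1$ is easy to control, this is a statement about $\sigma_n$.

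Tao and Vu \cite{TV07} confirmed it for discrete noise. They showed that for all constants $A,\gamma$ there is a constant $B$ such that
\begin{equation}\label{eq:TV}
\P\big(\sigma_n(M+N_n)\le n^{-B}\big)=O(n^{-A})\qquad\text{whenever }\|M\|\le n^\gamma .
\end{equation}
(In \cite{TV07} the matrix $M$ is integral; see \cite{TV10} for general $M$.) This leaves a quantitative question.

\medskip
{\bf Question.} {\it What is the smallest $B$ for which \eqref{eq:TV} holds? More precisely, how large can $\P(\sigma_n(M+N_n)\le\eps)$ be, given the norm of $M$?}
\medskip

We answer both parts. The main new step is to attach an increasing chain of lattices to the normal vector of $n-1$ rows, and to bound the contribution of each lattice in terms of its rank.

\subsection{Notation}
We always assume that $n$ is large. We write $X\ll Y$ for $X=O(Y)$, and $C$ denotes a constant which may change from line to line. The operator and Frobenius norms are $\|M\|$ and $\|M\|_F$, so that $\|M\|_F\le\sqrt n\|M\|$. The Euclidean norm of a vector $v$ is $|v|$, and $v_I$ is its restriction to a set $I$ of coordinates. For a random variable, $\|\cdot\|_p$ is the $L^p$ norm. Lebesgue measure is $\mes$, and $e(x):=\exp(2\pi ix)$. Finally, $d(y)$ is the distance from a number or vector $y$ to the nearest integer point, so $d(y)^2=\sum_jd(y_j)^2$.

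\section{The results}

\subsection{Continuous noise}
The benchmark is the theorem of Sankar, Spielman and Teng \cite{SST}. If $N_n$ is standard Gaussian, then for every $M$
\begin{equation}\label{eq:SST}
\P(\sigma_n(M+N_n)\le\eps)\ll\eps\sqrt n .
\end{equation}
Tikhomirov \cite{Tik20} extended this to a large class of continuous distributions.

\subsection{Discrete noise: Bernoulli case}
Now let $N_n$ have independent uniform $\pm1$ entries. The bound \eqref{eq:SST}, with an additive error $e^{-cn}$, was proved by Rudelson and Vershynin \cite{RV} when $\|M\|\ll\sqrt n$. It was extended by Livshyts, Tikhomirov and Vershynin \cite{LTV} to $\|M\|_F\ll n$, and by Jain, Sah and Sawhney \cite{JSS} to matrices with a positive proportion of singular values of size $O(\sqrt n)$. For finer results when $M=0$, see the recent work on the Spielman--Teng conjecture \cite{SSS,HC,Gong}.

Less is known when we only assume $\|M\|\le n^\gamma$. For $1/2<\gamma<1$, Dong \cite{Dong} obtained the bound $O(n^{2\gamma-1/2}\eps+\exp(-cn^{2-2\gamma}))$. For general $\gamma\ge1/2$, Tao and Vu \cite{TV10} proved
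\begin{equation}\label{eq:TV10}
\P\big(\sigma_n(M+N_n)\le n^{-(2A+1)\gamma}\big)\le n^{-A+o(1)} .
\end{equation}
Jain \cite{Jain} allowed norms up to $\exp(n^c)$, with less precise exponents. In the other direction, Jain, Sah and Sawhney \cite{JSS} took $M=\diag(L,\dots,L,0)$ and lazy coin flips as noise. They showed that for fixed $t$ one has $\sigma_n\ll(\sqrt n/L)^t$ with probability $\gg n^{-t(t-1)/4}$. Thus the best $B$ in \eqref{eq:TV} was known to lie between the orders $\gamma\sqrt A$ and $\gamma A$; see also the survey \cite{TikICM}.

For $L\ge n$ we put
$$\ell:=\frac L{\sqrt n},\qquad
\Theta(\eps)=\Theta_L(\eps):=\max_{t=1,2,\dots}n^{-t(t-1)/4}\min(1,\eps\ell^{t}).$$
This function is non-decreasing, and
\begin{equation}\label{eq:Theta}
\Theta(a\eps)\le a\Theta(\eps)\ \ (a\ge1),\qquad
\Theta(\eps)\ge\min(1,\eps\ell),\qquad
\Theta(\eps)\le n^{\gamma^2}\eps\ \text{ if }L\le n^\gamma .
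\end{equation}

\begin{theorem}\label{thm:bern}
There is an absolute constant $c>0$ with the following property. Let $\gamma\ge1$ be a constant, $n\le L\le n^\gamma$, and let $N_n$ be the random Bernoulli matrix. Then for all $\eps>0$
$$\Theta_L(\eps)\ \ll_\gamma\ \sup_{\|M\|\le L}\P\big(\sigma_n(M+N_n)\le\eps\big)\ \ll_\gamma\ \Theta_L(\eps)+e^{-cn}.$$
\end{theorem}

\begin{corollary}\label{cor:exp}
Let $A>0$ and $\gamma\ge1$. For Bernoulli noise, \eqref{eq:TV} holds for all real $M$ if and only if
$$B\ge B(A,\gamma):=A+\max\Big\{t\Big(\gamma-\frac{t+1}4\Big):\ t\ge1\text{ an integer},\ t(t-1)<4A\Big\}.$$
Likewise, $\sup_{\|M\|\le n^\gamma}\P(\kappa(M+N_n)\ge n^{B})=O(n^{-A})$ if and only if $B\ge B(A,\gamma)+\gamma$.
\end{corollary}

\begin{remark}
We have $B(A,\gamma)\le A+\min(\gamma^2,\,2\gamma\sqrt A+\gamma)$. In particular, the cost of discreteness in the exponent stays bounded as $A\to\infty$. For example, when $\gamma=2$ and $A=10$, the exponent in \eqref{eq:TV10} is $42$ and the optimal one is $13$.
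\end{remark}

\subsection{Arbitrary discrete noise}
The upper bound needs neither Bernoulli entries nor a bound on the operator norm.

\begin{theorem}\label{thm:iid}
Let the entries of $N_n$ be independent copies of a fixed non-constant subgaussian variable. Let $n\le L\le n^\gamma$ and $\|M\|_F\le L\sqrt n$. Then for all $\eps\ge0$
$$\P\big(\sigma_n(M+N_n)\le\eps\big)\ll\Theta_L(\eps)+e^{-cn},$$
with constants depending only on $\gamma$ and the distribution. In particular, if $\|M\|_F\ll n^{3/2}$ then this probability is $O(\eps\sqrt n+e^{-cn})$.
\end{theorem}

So the Gaussian bound persists up to $\|M\|\ll n$. This is the exact threshold: by Theorem \ref{thm:bern} with $\eps=\sqrt n/L$, it fails as soon as $L/n\to\infty$.

Following \cite{TV07}, call $N_n$ \emph{$(\mu,D)$-bounded}, where $0<\mu\le1/2$, if its entries are independent and each entry $\xi$ satisfies $|\E e(\xi x)|\le1-\mu+\mu\cos2\pi kx$ for some integer $1\le k\le D$ and all $x$. Such entries may have different laws and very large variances.

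\begin{theorem}\label{thm:muD}
Let $N_n$ be $(\mu,D)$-bounded, and let the entries of $M$ and $N_n$ be at most $n^{C_0}$ in absolute value, where $C_0\ge0$. Then for all $\eps\ge0$
$$\P\big(\sigma_n(M+N_n)\le\eps\big)\ll n^{(C_0+1)^2+3/2}\eps+e^{-cn},$$
with constants depending only on $\mu,D,C_0$.
\end{theorem}

\subsection{The general result}
\begin{definition}
Let $K\ge2$. A real random matrix or vector is \emph{$K$-regular} if its entries are independent and there is a random variable $z$ with values in $[1/K,K]$ such that every entry $\xi$ satisfies
$$1-|\E e(\xi x)|^2\ge K^{-1}\,\E\, d(zx)^2\qquad\text{for all }x\in\R .$$
\end{definition}

Adding a deterministic matrix preserves regularity, so we state the main theorem directly for $M_n=M+N_n$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $K\ge2$, $\gamma\ge1$ and $A\ge1$ be constants. Let $M_n$ be a $K$-regular $n$ by $n$ matrix, let $L\ge n$, and let $\mathcal H$ be the event $\|M_n\|_F\le2L\sqrt n$. Assume one of the following.
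\begin{itemize}
\item[\rm(I)] $L\le n^\gamma$ and $\zeta:=e^{-cn}$, where $c>0$ is sufficiently small in terms of $K$.
\item[\rm(II)] $L$ is arbitrary and $\zeta:=n^{-A}$.
\end{itemize}
Then for all $\eps\ge0$
\begin{equation}\label{eq:maina}
\P(\sigma_n(M_n)\le\eps\text{ and }\mathcal H)\ll n^{3/2}\Theta_L(\eps)+\zeta .
\end{equation}
If in addition every entry $\xi$ satisfies $\E|\xi-\E\xi|^{16}\le K$, then
\begin{equation}\label{eq:mainb}
\P(\sigma_n(M_n)\le\eps\text{ and }\mathcal H)\ll\Theta_L(\eps)+\zeta .
\end{equation}
The implied constants depend only on $K,\gamma$ in case {\rm(I)}, and on $K,A$ in case {\rm(II)}.
\end{theorem}

Each term in the definition of $\Theta$ is attained.

\begin{theorem}\label{thm:lower}
Let $N_n$ have independent integer entries with mean zero and fourth moment at most $K$, and fix an integer $t\ge1$. For all $L\ge n$ and $\eps>0$ there is a real $a=O(1)$ such that $M=\diag(L,\dots,L,a)$ satisfies
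$$\P(\sigma_n(M+N_n)\le\eps)\gg n^{-t(t-1)/4}\min(1,\eps\ell^t).$$
The implied constants depend only on $K$ and $t$.
\end{theorem}

\begin{remark}
If $L\ge\max(n,n^{t/2})$ then $\Theta(\ell^{-t})=n^{-t(t-1)/4}$. Hence case (II) shows that the power of $n$ in the example of \cite{JSS} is sharp for all such $L$, however large. Sharpness was predicted in that paper.
\end{remark}

\begin{remark}
We do not know whether the moment assumption in \eqref{eq:mainb} can be dropped. When $L$ is superpolynomial, our bound is sharp only for polynomially small probabilities. Also, the most general statement of \cite{TV07} allows dependence within a row and some noise-free entries, which we do not treat.
\end{remark}

\section{Proof of Theorems \ref{thm:bern}, \ref{thm:iid}, \ref{thm:muD} and \ref{thm:lower}}
In this section we take Theorem \ref{thm:main} for granted.

\subsection{Checking regularity}
We use the inequality $1-\cos2\pi x\ge8d(x)^2$. If $\xi'$ is an independent copy of $\xi$, then
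\begin{equation}\label{eq:sym}
1-|\E e(\xi x)|^2=\E\big(1-\cos2\pi(\xi-\xi')x\big)\ge8\,\E\, d((\xi-\xi')x)^2 .
\end{equation}
So a matrix of i.i.d.\ non-constant entries is $K$-regular for large $K$: let $z$ be $|\xi-\xi'|$ conditioned to lie in $[1/K,K]$. An entry of a $(\mu,D)$-bounded matrix satisfies
$$1-|\E e(\xi x)|^2\ge8\mu\, d(kx)^2\ge8\mu(D!)^{-2}d(D!\,x)^2,$$
so here we can take $z=D!$.

\subsection{The upper bounds}
For Bernoulli noise and $\|M\|\le L$, the event $\mathcal H$ always holds. In Theorem \ref{thm:iid} it holds unless $\|N_n\|_F^2>n^3$, which has probability $O(e^{-n})$ by Bernstein's inequality. In both cases we apply \eqref{eq:mainb}. When $L\ll n$ we have $\Theta(\eps)\le\eps\max_tC^tn^{t(3-t)/4}\ll\eps\sqrt n$. Theorem \ref{thm:muD} follows from \eqref{eq:maina} and \eqref{eq:Theta} with $L=n^{C_0+1}$.

\subsection{The lower bound}
We use the example of \cite{JSS}, which develops one of Rudelson, except that we choose the last diagonal entry by pigeonholing. Write
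$$N_n=\begin{pmatrix}N&X\\Y^T&\xi\end{pmatrix},\qquad S:=\xi-Y^T(L+N)^{-1}X .$$
The vector $(-(L+N)^{-1}X,1)$ has length at least one, and $M+N_n$ maps it to $(0,S+a)$. So $\sigma_n(M+N_n)\le|S+a|$. We expand
$$S=\xi-\sum_{j=0}^{t-2}(-1)^jL^{-j-1}\,Y^TN^jX-Y^TFX,\qquad F:=(-N/L)^{t-1}(L+N)^{-1}.$$
Since the fourth moments are bounded, $\E\|N\|\ll\sqrt n$ \cite{Lat}. For any fixed matrix $H$ we have $\E(Y^THX)^2\ll n\|H\|^2$. By Markov's inequality, with probability at least $1/2$ we therefore have $\|N\|\ll\sqrt n$ and
$$|\xi|\ll1,\qquad |Y^TN^jX|\ll n^{(j+1)/2}\quad(0\le j\le t-2),\qquad|Y^TFX|\ll\ell^{-t}.$$
The numbers $\xi$ and $Y^TN^jX$ are integers. On this event, $S$ thus lies in a fixed union of $O(n^{t(t-1)/4})$ intervals of length $O(\ell^{-t})$, all within $O(1)$ of the origin. Cover this union by $O(n^{t(t-1)/4}\max(1,\eps^{-1}\ell^{-t}))$ intervals of radius $\eps$ centred in it, and let $-a$ be the centre of the most likely one. This proves Theorem \ref{thm:lower}.

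The $t$-th term of $\Theta$ is at most $\ell n^{-(t-1)/2}$ times the previous one. If $L\le n^\gamma$, the maximum is therefore attained at some $t\le2\gamma$, and Theorem \ref{thm:bern} follows.

For Corollary \ref{cor:exp}, take $L=n^\gamma$ and $\eps=n^{-B}$. The $t$-th term is at most $n^{-A}$ exactly when $t(t-1)\ge4A$ or $B\ge A+t(\gamma-\frac{t+1}4)$. The claim about $\kappa$ follows because $\sigma_1(M+N_n)\le2L$ always, while $\sigma_1(M+N_n)\ge L/2$ in the example.

\section{Key ingredients}
From now on we work in the setting of Theorem \ref{thm:main}.

\subsection{Small ball estimates}
Put $b:=1/(8K)$. For a vector $v$ and $T>0$ define
$$G_v(T):=\int_{-T}^T\exp\big(-b\,d(\theta v)^2\big)\,d\theta .$$
For $f=1$, the next lemma is the classical bound of Esseen and Hal\'asz \cite{Hal}. The weight $f$ lets us estimate a small ball event jointly with a second event. Joint estimates of this kind are also central in \cite{CJMS}.

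\begin{lemma}\label{lem:fourier}
Let $X$ be a $K$-regular vector, $a\in\R$ and $|y-v|\le1/T$. Let $f\ge0$ be a polynomial of degree at most $8$. If $f$ is not constant, assume that $X$ has finite sixteenth moments. Then
$$\E f(X)\I_{|X\cdot y-a|\le1/T}\ll\|f(X)\|_2\,G_v(T)/T .$$
\end{lemma}

\begin{proof}
Majorize $\I_{[-1,1]}$ by a multiple of the Fej\'er kernel whose Fourier transform is supported in $[-1/K,1/K]$. This bounds the left side by
$$\frac CT\int_{-T/K}^{T/K}|\E f(X)e(\theta X\cdot y)|\,d\theta .$$
Let $\xi_j$ be the coordinates of $X$. Write $e(\theta\xi_jy_j)=\phi_j+h_j$, where $\phi_j$ is the mean, and put $p_j:=\E|h_j|^2=1-|\phi_j|^2$. Then $e(\theta X\cdot y)$ is the sum over all sets $S$ of the mutually orthogonal terms $\prod_{j\in S}h_j\prod_{j\notin S}\phi_j$. The terms with $|S|>8$ are orthogonal to $f(X)$. The sum of the others has squared $L^2$ norm
$$\sum_{|S|\le8}\prod_{j\in S}p_j\prod_{j\notin S}(1-p_j)\le2^8\prod_j(1-p_j/2)\le2^8\exp\Big(-\frac12\sum_jp_j\Big).$$
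By Cauchy--Schwarz, regularity and Jensen's inequality,
$$|\E f(X)e(\theta X\cdot y)|\le16\|f(X)\|_2\,\E_z\exp\big(-2b\,d(z\theta y)^2\big).$$
Substitute $\theta'=z\theta$, and use $2d(\theta'y)^2\ge d(\theta'v)^2-2$ for $|\theta'|\le T$.
\end{proof}

Call a unit vector $v$ \emph{$\lambda$-spread} if $\sum_{j:|v_j|\le\lambda}v_j^2\ge1/5$. Every unit vector is $1$-spread.

\begin{lemma}\label{lem:spread}
If $v$ is $\lambda$-spread and $J$ is an interval, then
$\int_J\exp(-\frac b2d(\theta v)^2)\,d\theta\ll1+\lambda\mes J$.
\end{lemma}

\begin{proof}
Let $j$ range over the indices with $0<|v_j|\le\lambda$, and put $\tau:=\sum_jv_j^2\ge1/5$. By convexity the integrand is at most
$$\sum_j\frac{v_j^2}\tau\exp\Big(-\frac{b\tau}2\cdot\frac{d(\theta v_j)^2}{v_j^2}\Big).$$
The $j$-th exponential has period $1/|v_j|\ge1/\lambda$, and its integral over a period is $O(1)$.
\end{proof}

\subsection{Random rounding}
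We use random rounding as in Livshyts \cite{Liv}. Given a vector $x$ and $h>0$, round each $x_j$ independently to one of the two adjacent multiples of $h$, keeping its mean. The result $y$ satisfies, for any fixed matrix $H$,
\begin{equation}\label{eq:round}
\max_j|y_j-x_j|\le h,\qquad\E|H(y-x)|^2\le\frac{h^2}4\|H\|_F^2,\qquad\E\,\#\{j:y_j\ne0\}\le\frac1h\sum_j|x_j| .
\end{equation}

\subsection{An inverse Littlewood--Offord theorem}
The inverse theorems of \cite{TVinv,NV} place the coordinates of $v$ in a generalized arithmetic progression. We need a dual statement which describes all scales up to $T$ at once.

Call a lattice $\Gamma\subset\Z^I$ \emph{$R$-admissible} if it has rank at most $R$ and its non-zero vectors have length at least $\sqrt n/R$. Sublattices inherit this property. By Minkowski's second theorem, a lattice of rank $r\ge1$ contains independent vectors with $|p_1|\cdots|p_r|\ll_r\det\Gamma$. For an admissible lattice this gives
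\begin{equation}\label{eq:mink}
\det\Gamma\gg_Rn^{r/2}.
\end{equation}

\begin{theorem}\label{thm:inverse}
For all constants $0<\delta<1/2$ and $A_1\ge1$ there is a constant $R$ with the following property. Let $v\in\R^n$ be a unit vector and $T\ge1$. Assume that either
\begin{itemize}
\item[\rm(i)] $\mes\{|\theta|\le nT:\ d(\theta v_j)\le1/16\text{ for all }j\in I\}\le n^{A_1}$ whenever $|I|\ge n/2$, or
\item[\rm(ii)] $G_v(T)\ge n^{-A_1}T$.
\end{itemize}
Then there are a set $I$ with $|I|\ge(1-\delta)n$ and an $R$-admissible lattice $\Gamma\subset\Z^I$ such that
$$\dist(\theta v_I,\Gamma)=d(\theta v_I)\qquad\text{whenever }|\theta|\le T\text{ and }d(\theta v_I)\le n^{1/10}.$$
\end{theorem}

We prove this in Section \ref{sec:inverse}.

\subsection{The normal vector}
Put $T_0:=\zeta^{-2}$ in case (I) and $T_0:=\infty$ in case (II). Given a constant $C_1$, call a unit vector $v$ \emph{good} if
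$$G_v(T)\le C_1T\big(\Theta(\lambda/T)+\zeta\big)$$
for all finite $T\in(0,T_0]$ and all $\lambda\in[n^{-1/2},1]$ such that $v$ is $\lambda$-spread.

\begin{theorem}\label{thm:normal}
Let $M'$ consist of $n-1$ given rows of $M_n$, and let $C_1$ be a sufficiently large constant. With probability $1-O(\zeta)$, either $\|M'\|_F>2L\sqrt n$ or every unit vector in the kernel of $M'$ is good.
\end{theorem}

We prove this in Section \ref{sec:normal}. If $v$ is good and $\lambda$-spread, with $n^{-1/2}\le\lambda\le1$, then Lemma \ref{lem:fourier} gives
\begin{equation}\label{eq:ball}
\E f(X)\I_{|X\cdot v|\le x}\ll\|f(X)\|_2\big(\Theta(\lambda x)+\zeta\big)\qquad\text{for all }x\ge0 .
\end{equation}
Indeed, we take $T=1/x$ when $x>1/T_0$. For smaller $x$ in case (I) we take $T=T_0$ and note that $\Theta(\zeta^2)\ll\zeta$ by \eqref{eq:Theta}. For $x=0$ in case (II) we let $T\to\infty$.

\section{Proof of Theorem \ref{thm:main}}
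As we may decrease $c$ and increase $A$, it is enough to obtain the error term $n\zeta$ in place of $\zeta$.

Let $X_1,\dots,X_n$ be the rows of $M_n$, and let $M^{(i)}$ be $M_n$ without row $i$. Choose a unit vector $v^{(i)}$ in its kernel, depending only on $M^{(i)}$. We write $\E_i$ for the expectation over $X_i$. By Theorem \ref{thm:normal}, the probability that $\mathcal H$ holds and some $v^{(i)}$ is not good is $O(n\zeta)$.

\subsection{The bound without moments}
If $\sigma_n(M_n)\le\eps$, take a unit vector $u$ with $|M_n^Tu|\le\eps$ and an index $i$ with $|u_i|\ge n^{-1/2}$. Since $u\cdot M_nv^{(i)}=u_i\,X_i\cdot v^{(i)}$, we get $|X_i\cdot v^{(i)}|\le\eps\sqrt n$. Apply \eqref{eq:ball} with $f=1$ and $\lambda=1$, and sum over $i$. This proves \eqref{eq:maina}.

To prove \eqref{eq:mainb} we must avoid this union bound. For continuous distributions Tikhomirov \cite{Tik20} did so by a different method. We will give each row a weight which depends only on the other rows, in such a way that the weights have bounded sum on average.

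\subsection{Weights}
Let $u_l$ be the left singular vectors of $M_n$, and write $\sigma_l=\sigma_l(M_n)$. For $\eta>0$ put
$$g_i(\eta):=\sum_lu_{l,i}^2\frac\eta{\sigma_l^2+\eta},\qquad
\nu(\eta):=\sum_ig_i(\eta),$$
$$H_i(\eta):=\big((M^{(i)})^TM^{(i)}+\eta\big)^{-1},\qquad
\nu_i(\eta):=\eta\tr H_i(\eta).$$
Then $g_i(\eta)$ is non-decreasing, $g_i(\eta)/\eta$ is decreasing, and $\nu\le\nu_i$. The number $g_i(\eta)$ is the $i$-th diagonal entry of $1-M_n(M_n^TM_n+\eta)^{-1}M_n^T$. So the Sherman--Morrison formula gives
$$1/g_i(\eta)=1+X_i^TH_i(\eta)X_i .$$

A \emph{level} is one of the numbers $k=2,4,8,\dots,k^*$, where $k^*$ is the least power of two which is at least $n$. Suppose that $M^{(i)}$ has rank $n-1$, so that $\nu_i$ increases from $1$ to $n$. For $k<k^*$ define $\eta_{i,k}$ by $\nu_i(\eta_{i,k})=k$. Put $\eta_{i,k^*}:=\infty$ and $g_i(\infty):=1$. Now set
$$Q_{i,k}:=1/g_i(\eta_{i,k}),\qquad\omega_{i,k}:=1/\E_iQ_{i,k}.$$
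Both $\eta_{i,k}$ and $\omega_{i,k}$ depend only on $M^{(i)}$. Indices for which $M^{(i)}$ has smaller rank are omitted from all sums below.

By Jensen's inequality, $\omega_{i,k}\le\E_ig_i(\eta_{i,k})$. For $k<k^*$ we have $\sum_ig_i(\eta_{i,k})\le\nu(\max_i\eta_{i,k})\le k$, because $\nu\le\nu_i$ for the maximizing $i$. For $k=k^*$ the sum is at most $n\le k$. Hence
\begin{equation}\label{eq:weights}
\E\sum_i\omega_{i,k}\le k .
\end{equation}

Say that level $k$ \emph{fails} for $i$ if $Q_{i,k}<\frac12\E_iQ_{i,k}$. Level $k^*$ never fails. Fix $k<k^*$, and write $H=H_i(\eta_{i,k})$, $Q=Q_{i,k}$ and $m=\E X_i$. Letting $x\to0$ in \eqref{eq:sym} shows that regular entries have variance $\gg1$. Thus
\begin{equation}\label{eq:EQ}
\E_iQ\gg m^THm+\tr H\ge k/\eta_{i,k}\ge k\|H\| .
\end{equation}
For a vector $\xi$ of independent centred variables with bounded sixteenth moments, Whittle's inequalities \cite{Whi} state that $\|\xi^TH\xi-\E\xi^TH\xi\|_8\ll\|H\|_F$ and $\|y\cdot\xi\|_8\ll|y|$. Taking norms with respect to $X_i$, we obtain
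$$\|Q-\E_iQ\|_8\ll\|H\|_F+|Hm|\ll(\|H\|\,\E_iQ)^{1/2}\ll k^{-1/2}\E_iQ .$$
The indicator of failure is at most $f(X_i):=16(Q/\E_iQ-1)^4$. This is a polynomial of degree $8$ with $\|f(X_i)\|_2\ll k^{-2}$.

Let $k_i$ be the least level such that no level $k\ge k_i$ fails for $i$. If $k_i=k>2$, then level $k/2$ fails. So whenever $v^{(i)}$ is good and $\lambda$-spread, with $n^{-1/2}\le\lambda\le1$, \eqref{eq:ball} gives
\begin{equation}\label{eq:joint}
\E_i\,\I_{k_i=k}\,\I_{|X_i\cdot v^{(i)}|\le x}\ll k^{-2}\big(\Theta(\lambda x)+\zeta\big)
\end{equation}
for every level $k$. (For $k=2$ take $f=1$.)

\subsection{Choosing the rows}
By \eqref{eq:Theta} we may assume that $n\eps^2$ is less than a small constant. By \eqref{eq:maina} with $\eps=0$, we may discard singular matrices. So suppose that $0<\sigma_n\le\eps$, and put $Z:=M_n^{-1}$.

Let $\alpha_i$ be the length of column $i$ of $Z$, and $\beta_j$ the length of row $j$. Column $i$ equals $\pm\alpha_iv^{(i)}$, and $\alpha_i=1/|X_i\cdot v^{(i)}|$. Give the pair $(i,j)$ the mass $Z_{ji}^2/\|Z\|_F^2$. This equals $\mu_i(v_j^{(i)})^2$, where
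\begin{equation}\label{eq:mu1}
\mu_i:=\alpha_i^2/\|Z\|_F^2\le\eps^2/|X_i\cdot v^{(i)}|^2 .
\end{equation}
The hypotheses of the theorem are invariant under transposition. At the cost of a factor of two in probability, we may therefore assume that the pairs with $\beta_j\le\alpha_i$ have total mass at least $1/2$.

Define $\eta$ by
$$\frac{\nu(\eta)}\eta=\sum_l\frac1{\sigma_l^2+\eta}=\frac{\|Z\|_F^2}{100}.$$
Then $\eta\ge\sigma_n^2$ and $\eta/\nu(\eta)\le100\eps^2$. In particular,
\begin{equation}\label{eq:mu2}
\mu_i\le\sum_lu_{l,i}^2\,\sigma_n^2/\sigma_l^2\le2g_i(\eta).
\end{equation}

Split the singular value decomposition as $Z=Z'+Z''$, where $Z'$ contains the terms with $\sigma_l^2\le\eta$. By Cauchy--Schwarz, $(Z'_{ji})^2\le2\beta_j^2g_i(\eta)$. Also $\|Z''\|_F^2\le\|Z\|_F^2/50$. A pair with $|Z_{ji}|>2|Z'_{ji}|$ has $|Z_{ji}|<2|Z''_{ji}|$, so such pairs have mass at most $0.08$. Hence, on a set of pairs of mass at least $0.42$,
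$$(v^{(i)}_j)^2=Z_{ji}^2/\alpha_i^2\le8g_i(\eta).$$
The indices $i$ for which $v^{(i)}$ is not $\sqrt{8g_i(\eta)}$-spread account for at most $1/5$ of this mass. The remaining indices therefore have $\sum\mu_i\ge0.22$.

Next we discard the indices with $\eta_{i,k_i}<\eta$. For such an $i$, let $k\ge k_i$ be the largest level with $\eta_{i,k}<\eta$. Then $\nu(\eta)\le\nu_i(\eta)\le2k$. As level $k$ does not fail, \eqref{eq:EQ} gives
$$g_i(\eta)\le\eta\,\frac{g_i(\eta_{i,k})}{\eta_{i,k}}\le\frac{2\eta\,\omega_{i,k}}{\eta_{i,k}}\ll\frac\eta k\ll\frac\eta{\nu(\eta)}\ll\eps^2 .$$
By \eqref{eq:mu2}, these indices have $\sum\mu_i\ll n\eps^2$, which we may assume is at most $0.02$.

Each surviving index satisfies $g_i(\eta)\le g_i(\eta_{i,k_i})\le2\omega_{i,k_i}$. Put
$$\lambda_{i,k}:=\min\big(1,\max(4\sqrt{\omega_{i,k}},\,n^{-1/2})\big).$$
For a surviving index, $v^{(i)}$ is $\lambda_{i,k_i}$-spread and $\mu_i\le\lambda_{i,k_i}^2$. Let $\mathcal E_{i,k}$ be the event that $v^{(i)}$ is good and $\lambda_{i,k}$-spread; it depends only on $M^{(i)}$. If all the $v^{(i)}$ are good, then by \eqref{eq:mu1} we have shown that
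\begin{equation}\label{eq:fifth}
\frac15\le\sum_k\sum_i\I_{\mathcal E_{i,k}}\,\I_{k_i=k}\,\min\Big(\lambda_{i,k}^2,\frac{\eps^2}{|X_i\cdot v^{(i)}|^2}\Big).
\end{equation}

It remains to bound the expectation of the right side. We use
$$\min(\lambda^2,\eps^2/x^2)\le\lambda^2\sum_{l\ge0}4^{1-l}\,\I_{|x|\le2^l\eps/\lambda}.$$
By \eqref{eq:joint} and \eqref{eq:Theta}, the $\E_i$-expectation of the $(i,k)$ term is $O(\lambda_{i,k}^2k^{-2}(\Theta(\eps)+\zeta))$. By \eqref{eq:weights}, $\E\sum_i\lambda_{i,k}^2\le16k+1$. Since $k$ runs over powers of two, the total is $O(\Theta(\eps)+\zeta)$. Markov's inequality applied to \eqref{eq:fifth} now proves \eqref{eq:mainb}.

\section{Proof of Theorem \ref{thm:normal}}\label{sec:normal}
In this section and the next three, a \emph{normal vector} is a unit vector $v$ such that $M'v=0$, on the event $\|M'\|_F\le2L\sqrt n$. Off that event there are no normal vectors. We need three estimates.

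\begin{lemma}[Estimate for sparse vectors]\label{lem:sparse}
There are $0<\delta<1/2$ and $c_0>0$, depending only on $K$, such that with probability $1-O(e^{-c_0n})$ every normal vector satisfies $|v_I|\ge c_0/\ell$ for all $I$ with $|I|\ge(1-\delta)n$.
\end{lemma}

\begin{lemma}[Crude estimate]\label{lem:crude}
Assume {\rm(I)} and put $q:=e^{-b/512}$. There are constants $c_1=c_1(K)\in(0,1)$ and $A_1$ such that the following holds with probability $1-O(e^{-n})$. If $v$ is normal, $T\in[1,e^{c_1n}]$ is a power of two and $G_v(T/2)\le n^{\gamma^2+1}$, then
$$\int_{-nT}^{nT}q^{\#\{j\in I:\ d(\theta v_j)>1/16\}}\,d\theta\le n^{A_1}\qquad\text{whenever }|I|\ge n/2 .$$
\end{lemma}

\begin{lemma}[Estimate for vectors near a lattice]\label{lem:lattice}
For every constant $R$ there is $c_2>0$ such that the following holds with probability $1-O(e^{-n})$. Let $v$ be normal, $|I|\ge n/2$, $v_I\neq0$ and $w:=v_I/|v_I|$. Let $\Delta\subset\Z^I$ be an $R$-admissible lattice of rank $r\ge1$ with $\det\Delta\le e^n$. If $V>0$ and $\dist(w,\spn\Delta)\le1/(\ell V)$, then
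$$G_w(V)\ge c_2\,n^{r/2}\,V/\det\Delta .$$
\end{lemma}

The last lemma is the decisive one. The lattice $\Delta$ itself accounts for a contribution of only about $V/\det\Delta$ to $G_w(V)$. The extra factor $n^{r/2}$ must therefore come from a lattice of smaller rank, and this allows an induction.

\subsection{Induction on the rank}
\begin{lemma}\label{lem:descent}
Let $v$ be a unit vector satisfying the conclusions of Lemmas \ref{lem:sparse} and \ref{lem:lattice}. Let $T\ge1$, and let $I$ and $\Gamma$ satisfy the conclusion of Theorem \ref{thm:inverse}, with the same $\delta$ and $R$. Suppose that $\zeta'\ge e^{-n}$ and
\begin{equation}\label{eq:tail}
\int_{-T'}^{T'}\I_{d(\theta v_I)>n^{1/10}}\exp\big(-b\,d(\theta v_I)^2\big)\,d\theta\le1+\zeta'T'\qquad\text{for all }0<T'\le T .
\end{equation}
If $v$ is $\lambda$-spread, where $n^{-1/2}\le\lambda\le1$, then $G_v(T)\ll T(\Theta(\lambda/T)+\zeta')$.
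\end{lemma}

\begin{proof}
Put $s:=|v_I|$ and $w:=v_I/s$. Since $s\ge c_0/\ell$ and $\lambda\ell\ge1$, we have
\begin{equation}\label{eq:s}
1+\lambda/s\ll\lambda\ell,\qquad(1+\lambda/s)s\le2 .
\end{equation}
If $sT<1$, Lemma \ref{lem:spread} gives $G_v(T)\ll\min(T,1+\lambda/s)\ll\min(T,\lambda\ell)$, which suffices by \eqref{eq:Theta}. So assume $sT\ge1$.

For $1\le U\le sT$ define a Euclidean norm by
$$|p|_U^2:=U^{-2}(p\cdot w)^2+|p-(p\cdot w)w|^2 .$$
Let $N(U)\ge1$ be the number of $p\in\Gamma$ with $|p|_U\le1$. Let $\Delta_U$ be the lattice these points generate, and $r(U)$ its rank. The lattices $\Delta_U$ increase with $U$.

\medskip
\emph{Step 1: from integrals to lattice points.} For $|\theta|\le U$, the quantity $|\theta w-p|^2$ is at least $\frac12|p|_U^2-1$, and also at least $(\theta-p\cdot w)^2$. If moreover $d(\theta w)\le n^{1/10}$, the property of $\Gamma$ gives
\begin{equation}\label{eq:point}
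\exp\Big(-\frac b2d(\theta w)^2\Big)\ll\sum_{p\in\Gamma}\exp\Big(-\frac b8|p|_U^2-\frac b4(\theta-p\cdot w)^2\Big).
\end{equation}
A ball of radius $j\ge1$ in $\spn\Gamma$ is covered by $O(j^R)$ balls of radius $1/2$, and each of these contains at most $N(U)$ points of $\Gamma$. Thus $\sum_{p\in\Gamma}\exp(-\frac b8|p|_U^2)\ll N(U)$. Integrating \eqref{eq:point}, and using \eqref{eq:tail} with $T'=U/s$, we get
\begin{equation}\label{eq:Gw}
G_w(U)\ll N(U)+\zeta'U .
\end{equation}
For $v$ itself we use $d(\theta v)^2\ge\frac12d(s\theta w)^2+\frac12d(\theta v)^2$. We bound the first resulting factor by \eqref{eq:point} with $U=sT$, and integrate the second over intervals of length $1/s$ by Lemma \ref{lem:spread}. Together with \eqref{eq:tail}, this yields
\begin{equation}\label{eq:Gv}
G_v(T)\ll(1+\lambda/s)N(sT)+\zeta'T .
\end{equation}

\medskip
\emph{Step 2: from lattice points to determinants.} Suppose $r=r(U)\ge1$. Put $\rho:=\dist(w,\spn\Delta_U)$ and $U^*:=\min(U,1/\rho)$. In the norm $|\cdot|_U$ the covolume of $\Delta_U$ is
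$$\big(\rho^2+(1-\rho^2)U^{-2}\big)^{1/2}\det\Delta_U\ge\det\Delta_U/U^* .$$
This lattice has $r$ independent vectors of norm at most one, so its Voronoi cell lies in the ball of radius $r$. The cells around our $N(U)$ points then lie in the ball of radius $r+1$. Comparing volumes,
\begin{equation}\label{eq:N}
N(U)\ll U^*/\det\Delta_U .
\end{equation}

\medskip
\emph{Step 3: the induction.} We claim that for each $U\in[1,sT]$ there is an integer $0\le t\le r(U)$ with
\begin{equation}\label{eq:claim}
N(U)\ll n^{-t(t+1)/4}\min(U,\ell^t)+\zeta'U .
\end{equation}
We induct on $r=r(U)\le R$. If $r=0$ then $N(U)=1$ and we take $t=0$. Let $r\ge1$. If $\det\Delta_U>e^n$, the claim follows from \eqref{eq:N}. If $U^*\le\ell$, it follows with $t=1$ from \eqref{eq:N} and \eqref{eq:mink}.

Otherwise put $V:=U^*/\ell\in(1,U)$. Since $\rho\le1/(\ell V)$, Lemma \ref{lem:lattice} and \eqref{eq:Gw} give
$$n^{r/2}V/\det\Delta_U\ll N(V)+\zeta'V .$$
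If $N(V)\le\zeta'V$, then $1/\det\Delta_U\ll\zeta'$ and we are done by \eqref{eq:N}. So we may assume
\begin{equation}\label{eq:drop}
n^{r/2}V/\det\Delta_U\ll N(V).
\end{equation}
This forces $r(V)<r$. Indeed, if the ranks were equal then $\det\Delta_V\ge\det\Delta_U$, and \eqref{eq:N} at $V$ would give $N(V)\ll V/\det\Delta_U$. This contradicts \eqref{eq:drop} for large $n$.

Hence \eqref{eq:claim} holds at $V$ with some $t\le r-1$. By \eqref{eq:N} and \eqref{eq:drop},
$$N(U)\ll\ell n^{-r/2}N(V)\ll n^{-(t+1)/2}\,n^{-t(t+1)/4}\min(U,\ell^{t+1})+\zeta'U .$$
This is \eqref{eq:claim} with $t+1$ in place of $t$, and the claim is proved.

\medskip
Finally, \eqref{eq:Gv}, \eqref{eq:claim} and \eqref{eq:s} show that for some $t\ge0$
$$G_v(T)\ll n^{-t(t+1)/4}\min(T,\lambda\ell^{t+1})+\zeta'T .$$
The first summand is $T$ times the $(t+1)$-th term of $\Theta(\lambda/T)$.
\end{proof}

\subsection{Conclusion of the proof}
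Take $\delta$ from Lemma \ref{lem:sparse}. Take $A_1$ from Lemma \ref{lem:crude} in case (I), and $A_1:=A$ in case (II). Take $R$ from Theorem \ref{thm:inverse}, and let $c\le\min(c_0,c_1/3)$. With probability $1-O(\zeta)$ the conclusions of Lemmas \ref{lem:sparse} and \ref{lem:lattice} hold, as does that of Lemma \ref{lem:crude} in case (I). Let $v$ be normal. For $T\le1$ the required bound is trivial, as $G_v(T)\le2T$ and $\Theta(\lambda/T)=1$.

In case (II), let $T\ge1$. We may assume $G_v(T)\ge\zeta T$, which is hypothesis (ii) of Theorem \ref{thm:inverse}. The integral in \eqref{eq:tail} is at most $2T'\exp(-bn^{1/5})\le\zeta T'$. So Lemma \ref{lem:descent} applies with $\zeta'=\zeta$, and $v$ is good.

In case (I), we go through the powers of two $T\in[1,e^{c_1n}]$ in increasing order. Suppose that $G_v(T/2)\le n^{\gamma^2+1}$, as is the case for $T=1$. Then Lemma \ref{lem:crude} gives hypothesis (i) of Theorem \ref{thm:inverse}. Moreover, $\exp(-\frac b2d(\theta v_I)^2)$ is at most the integrand in Lemma \ref{lem:crude}. So the integral in \eqref{eq:tail} is at most $n^{A_1}\exp(-\frac b2n^{1/5})\le1$. Lemma \ref{lem:descent} with $\zeta'=e^{-n}$ now gives the required bound at $T$. For $\lambda=1$ it gives $G_v(T)\ll n^{\gamma^2}$, with a constant independent of $T$. Thus $G_v(T)\le n^{\gamma^2+1}$, and we can pass to $2T$.

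For general $T\le T_0$ we round up to a power of two and use the monotonicity of $G_v$ and $\Theta$. This proves Theorem \ref{thm:normal}.

\section{Proof of Lemma \ref{lem:sparse}}
We first bound $|M'x|$ from below for sparse $x$. For i.i.d.\ noise such a bound follows from Tikhomirov \cite{Tik16}; we give a direct argument.

Let $X$ be a row of $M'$, $x$ a unit vector and $\theta=1/(2K)$. Then $|z\theta x_j|\le1/2$, so regularity gives $|\E e(\theta X\cdot x)|\le\exp(-1/(8K^5))$. On the other hand, if $\P(|X\cdot x|\le\alpha)>1-\alpha$ then $|\E e(\theta X\cdot x)|\ge1-4\alpha$. Hence there is $\alpha=\alpha(K)>0$ with
\begin{equation}\label{eq:anti}
\P(|X\cdot x|\le\alpha)\le1-\alpha\qquad\text{whenever }|x|\ge1 .
\end{equation}

Let $k:=\lfloor2\delta n\rfloor$. Suppose that a unit vector $x$, supported in a set $J$ of size $k$, has $|M'x|<\alpha\sqrt{\delta n}$. Then $|X_i\cdot x|\le\alpha$ for all rows outside a set $E$ of size at most $\delta n$. The polytope
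$$\{y\in[-1,1]^J:\ |X_i\cdot y|\le\alpha\text{ for all }i\notin E\}$$
contains $x$, so it has a vertex $x^*$ with $|x^*|\ge1$. This vertex is the unique solution of some $k$ of the equations $y_j=\pm1$ and $X_i\cdot y=\pm\alpha$.

There are $\exp(O(\delta\log(1/\delta))n)$ choices for $J$, $E$ and these equations. Fix one and condition on the rows which appear in the equations. This determines $x^*$. At least $n/2$ other rows must satisfy $|X_i\cdot x^*|\le\alpha$, and by \eqref{eq:anti} this has probability at most $(1-\alpha)^{n/2}$. If $\delta$ is small, we conclude that outside an event of exponentially small probability,
\begin{equation}\label{eq:sparse}
|M'x|\ge\alpha\sqrt{\delta n}\,|x|\qquad\text{for all $x$ with at most $2\delta n$ non-zero coordinates.}
\end{equation}

Now put $c':=\alpha\sqrt\delta/8$. Suppose that $v$ is normal, $|I|\ge(1-\delta)n$ and $|v_I|\le c'\delta/(4\ell)$. Round the coordinates of $v$ in $I$ at random with $h=c'/L$, keep the others, and call the result $x$. By \eqref{eq:round}, $\E|M'x|^2\le c'^2n$, and the expected number of non-zero coordinates in $I$ is at most $\sqrt n|v_I|/h\le\delta n/4$. So some outcome has at most $2\delta n$ non-zero coordinates and $|M'x|\le2c'\sqrt n$. As $|x|\ge1/2$, this contradicts \eqref{eq:sparse}.

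\section{Proof of Lemma \ref{lem:crude}}
Fix $T$ and put $Q:=\lceil16nLT\rceil$. Call $y$ a \emph{candidate} if it is obtained by rounding, to the nearest multiples of $1/Q$, a unit vector $v$ which has $G_v(T/2)\le n^{\gamma^2+1}$ and violates the conclusion. The set of candidates is deterministic. If $v$ is also normal, then $|M'y|\le Ln/Q\le1/T$. For a fixed candidate, Lemma \ref{lem:fourier} (at scale $T/2$) bounds the probability of this inequality by $(Cn^{\gamma^2+1}/T)^{n-1}$.

We now count the candidates. Let $I=\{j_1<\dots<j_m\}$ be the offending set, and put
$$F_k(\theta):=q^{\#\{i\le k:\ d(\theta y_{j_i})>1/8\}},\qquad Z_k:=\int_{-nT}^{nT}F_k(\theta)\,d\theta .$$
Since $|\theta(y_j-v_j)|\le1/16$ in this range, we have $2nT=Z_0\ge Z_1\ge\dots\ge Z_m\ge n^{A_1}$.

Let $\pi_k$ be the probability density $F_{k-1}/Z_{k-1}$ on $[-nT,nT]$. It is bounded by $n^{-A_1}$ and is determined by $y_{j_1},\dots,y_{j_{k-1}}$. Call step $k$ \emph{quiet} if the set where $d(\theta y_{j_k})>1/8$ has $\pi_k$-measure at most $1/10$. Any other step has $Z_k\le(1-\frac{1-q}{10})Z_{k-1}$. So at most $10\log(2nT)/(1-q)$ steps are not quiet. If $c_1$ is small, at least $n/4$ steps are quiet.

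In a quiet step the Fourier transform of $\pi_k$ satisfies
$$|\widehat{\pi_k}(y_{j_k})|\ge0.9\cos(\pi/4)-0.1>1/2 .$$
As $\pi_k$ is supported in an interval of length at most $Q$, Parseval's identity gives
$$\sum_{x\in Q^{-1}\Z}|\widehat{\pi_k}(x)|^2=Q\int\pi_k^2\le Qn^{-A_1}.$$
Thus, given the earlier coordinates, a quiet step allows at most $4Qn^{-A_1}$ values of $y_{j_k}$. Every other coordinate has at most $3Q$ values, and there are at most $3^n$ choices for $I$ and the set of quiet steps. The number of candidates is therefore at most $(CQ)^nn^{-A_1n/4}$.

The union bound gives probability at most $T(Cn^{\gamma^2+\gamma+2-A_1/4})^n$. We take $A_1:=4(\gamma^2+\gamma+3)$ and sum over the $O(n)$ values of $T$.

\section{Proof of Lemma \ref{lem:lattice}}
Counting single integer vectors close to the direction of $w$ is the least common denominator argument of \cite{RV}. We count lattices of rank $r$ and gain $n^{-r/2}$ per coordinate, the same factor as in \cite{NV}. The columns outside $I$ are projected away, as in \cite{RVgaps}.

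Fix $I$, $r$ and a power of two $D$ with $D/2<\det\Delta\le D$. There are $O(n2^n)$ choices. Put $m:=|I|$, and let $M'_I$ consist of the columns in $I$.

\subsection{Counting subspaces}
The span of $\Delta$ has a basis of integer vectors with $|p_j|\ge\sqrt n/R$ and $\prod_j|p_j|\ll D$. A ball of radius $\varrho\ge\sqrt n/R$ contains at most $(C\varrho/\sqrt n)^m$ points of $\Z^m$. After fixing the dyadic ranges of the $|p_j|$, in $O(n^r)$ ways, we see that there are at most $(CDn^{-r/2})^m$ possible spans.

Suppose that the conclusion of the lemma fails. Write $Vw=y_0+x$ with $y_0\in\spn\Delta$ and $|x|\le1/\ell$. By \eqref{eq:round} with $h=1/L$, there is $g\in L^{-1}\Z^I$ with
$$|g-x|\le1/\ell,\qquad|M'_I(g-x)|\le\sqrt n .$$
As $|Lg|\le2\sqrt n$, there are at most $C^n$ choices of $g$. Fix the affine space $E:=g+\spn\Delta$, and put $y:=y_0+g\in E$. Since $|y/V-w|\le1/V$, Lemma \ref{lem:fourier} shows that every row $X_i$ of $M'_I$ satisfies
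\begin{equation}\label{eq:p}
\sup_a\P(|X_i\cdot y-a|\le1)\le p:=Cc_2n^{r/2}/D ,
\end{equation}
where $y$ is regarded as fixed. Let $\mathcal Y$ be the deterministic set of all $y\in E$ satisfying \eqref{eq:p} for every row.

The vector $M'_Iw$ lies in the span $F$ of the columns outside $I$. Hence
\begin{equation}\label{eq:event}
\dist(M'_Iy,F)\le\sqrt n\qquad\text{for some }y\in\mathcal Y .
\end{equation}
We will show that \eqref{eq:event} has probability at most $C^np^{m-r-2}$. Given this, and since $D\le2e^n$, the total probability is at most
$$C^n(Dn^{-r/2})^m\,(c_2n^{r/2}/D)^{m-r-2}\le C^nD^{r+2}c_2^{m-r-2}\le C^nc_2^{n/3}.$$
Here $C$ does not depend on $c_2$, so the lemma follows by taking $c_2$ small.

\subsection{The probability for one subspace}
Condition on the columns outside $I$. As $\dim F\le n-m$, there is an $(m-1)$ by $(n-1)$ matrix $\Pi$ of full rank which vanishes on $F$. Multiply it on the left by the inverse of an $(m-1)$ by $(m-1)$ submatrix of largest absolute determinant. Then the columns in some set $J$ of size $m-1$ form the identity, and all maximal minors are at most one in absolute value. By the Cauchy--Binet formula, $\det\Pi\Pi^T\le2^n$.

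The image under $\Pi$ of the ball of radius $\sqrt n$ is thus an ellipsoid of volume at most $C^n$, and it contains the ball of radius $\sqrt n$ in $\R^{m-1}$. Any unit cube which meets this ellipsoid lies in its double. So at most $C^n$ unit cubes with integer centres meet it.

Under \eqref{eq:event}, $\Pi M'_Iy$ lies in one of these cubes. Fix the cube and condition on the rows outside $J$. The requirement becomes
$$|\phi_i(y)|\le1\quad\text{for all }i\in J,\qquad\text{where }\phi_i(y):=X_i\cdot y+\psi_i(y)$$
and the $\psi_i$ are fixed affine functions.

The restrictions of the $\phi_i$ to $E$ span a space of dimension at most $r+1$. Choose among them a basis of largest absolute determinant. By Cramer's rule, every $\phi_i$ is a combination of this basis with coefficients in $[-1,1]$. Let $J'\subset J$ be a set of $r+1$ indices containing those of the basis.

Fix $J'$, in at most $n^{r+1}$ ways, and condition on its rows. Using only the conditioned data, choose $y^*\in\mathcal Y$ with $|\phi_i(y^*)|\le1$ for all $i\in J'$. If there is no such point, the event cannot occur. Otherwise it implies that $|\phi_i(y^*)|\le r+1$ for each of the $m-r-2$ remaining rows. By \eqref{eq:p} and independence, this has probability at most $((r+1)p)^{m-r-2}$, as required.

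\section{Proof of Theorem \ref{thm:inverse}}\label{sec:inverse}
Put $\beta:=n^{-1/4}$. For a set $I$ of coordinates and $k\ge1$, consider the Bohr set
$$S_I(k):=\{|\theta|\le kT:\ d(\theta v_j)\le k\beta\text{ for all }j\in I\}.$$
It grows when $k$ increases or $I$ shrinks. We will choose $I$ so that deleting further coordinates cannot enlarge it much. The arguments with disjoint translates are in the spirit of Chang's covering lemma \cite{Chang}.

\subsection{A starting set}
Let $A':=A_1+1$. We first find a set $I_0$ with $|I_0|\ge(1-\delta/4)n$ such that
\begin{equation}\label{eq:start}
\mes S_I(k)\le n^{A'}\mes S_{I_0}(1)\qquad\text{whenever }|I|\ge n/2\text{ and }k\le n^{1/4}/16 .
\end{equation}
Under (i) we take all coordinates, since $S_{I_0}(1)$ contains $[-\beta,\beta]$.

Under (ii), the set $S:=\{|\theta|\le T:\ d(\theta v)\le n^{1/10}\}$ has measure at least $n^{-A_1}T/2$. As $\mes S_I(k)\le2kT$, it suffices to arrange that $S\subset S_{I_0}(1)$. Put $m:=\lceil\log^2n\rceil$ and $\beta':=\beta/(m+2)$. For $\theta\in S$, the set $J(\theta):=\{j:\ d(\theta v_j)>\beta'\}$ has at most $n^{3/4}$ elements. Let $J_0$ consist of those $j$ which lie in $J(\theta)$ for more than a fraction $1/(2m)$ of the $\theta\in S$. Then $|J_0|\le2mn^{3/4}$.

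For $a=1,2,\dots$, as long as possible, choose
$$\theta_a\in S,\qquad j_a\notin J_0\cup J(\theta_1)\cup\dots\cup J(\theta_{a-1})\qquad\text{with }d(\theta_av_{j_a})>\beta .$$
Suppose that this can be done $m$ times. The set $S'$ of those $\theta\in S$ for which $J(\theta)$ avoids $j_1,\dots,j_m$ has at least half the measure of $S$. Its $2^m$ translates by subset sums of $\theta_1,\dots,\theta_m$ are disjoint. Indeed, let $a$ be the last index at which two subsets differ. The difference $\theta$ of their sums has $d(\theta v_{j_a})>\beta-m\beta'=2\beta'$, so $\theta\notin S'-S'$. It follows that $2^mn^{-A_1}T/4\le2(m+1)T$, which is false for large $n$.

So the process stops earlier, and we let $I_0$ be the complement of $J_0\cup\bigcup_aJ(\theta_a)$.

\subsection{Dimension and doubling}
Let $I\subset I_0$ with $|I|\ge n/2$. In $\R\times\R^I$ consider the closed group and the box
$$\Lambda_I:=\{(\theta,\theta v_I-p):\ \theta\in\R,\ p\in\Z^I\},\qquad
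\mathcal B:=[-T,T]\times[-\beta,\beta]^I .$$
When $k\beta<1/2$, the first coordinate maps $\Lambda_I\cap k\mathcal B$ bijectively onto $S_I(k)$. Let $W_I(k)$ be the linear span of $\Lambda_I\cap k\mathcal B$. It contains $(1,v_I)$. We claim that
\begin{equation}\label{eq:dim}
\dim W_I(k)<R_0:=\lceil10A'\rceil+1\qquad\text{for }1\le k\le n^{1/10}.
\end{equation}

If not, take a linear surjection $\pi:W_I(k)\to\R^{R_0}$. Choose $x_1,\dots,x_{R_0}$ in $\Lambda_I\cap k\mathcal B$ to maximize $|\det(\pi x_1,\dots,\pi x_{R_0})|$. By Cramer's rule, every point of $\pi(\Lambda_I\cap k\mathcal B)$ has coordinates in $[-1,1]$ with respect to the basis $\pi x_i$. So the translates of $\Lambda_I\cap k\mathcal B$ by $3\sum_im_ix_i$, with integers $0\le m_i<n^{1/10}$, are disjoint. They all lie in $\Lambda_I\cap(n^{1/4}/16)\mathcal B$. Hence $\mes S_I(n^{1/4}/16)\ge n^{R_0/10}\mes S_I(k)$, contradicting \eqref{eq:start}.

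Now let $k\le\log^2n$. By \eqref{eq:dim}, the set $\Lambda_I\cap(R_0+1)k\mathcal B$ is covered by $O(1)$ translates of $\frac k2\mathcal B$. Two points of $\Lambda_I$ in the same translate differ by an element of $\Lambda_I\cap k\mathcal B$. Therefore
\begin{equation}\label{eq:double}
\mes S_I((R_0+1)k)\ll\mes S_I(k).
\end{equation}

\subsection{The extremal set}
Put $\tau:=4A'/\delta$. Among all $I\subset I_0$ with $|I|\ge(1-\delta)n$ and all integers $1\le k\le\log^2n$, choose a pair maximizing
$$\Sigma(I,k):=(2/3)^k\,n^{-\tau|I_0\setminus I|/n}\,\mes S_I(k).$$
Comparing with $(I_0,1)$ and using \eqref{eq:start}, we find that $k\ll\log n$ and $|I|\ge(1-\delta/2)n$. So the competing pairs considered below are allowed. Set
$$W:=W_I(2k),\qquad\Gamma:=\{p\in\Z^I:\ (0,p)\in W\}.$$
By \eqref{eq:dim}, $\Gamma$ has rank less than $R_0$.

\medskip
\emph{The lattice contains the nearest points.} Let $|\theta|\le T$ and $d(\theta v_I)\le n^{1/10}$. Form $I'$ by deleting from $I$ the at most $n^{7/10}$ indices with $d(\theta v_j)>\beta$. Both $S_I(k)$ and $\theta+S_I(k)$ lie in $S_{I'}(k+1)$. If they were disjoint, we would have $\Sigma(I',k+1)\ge(\frac43-o(1))\Sigma(I,k)$, which is impossible. So $\theta\in S_I(2k)$. If $p$ is the integer point nearest to $\theta v_I$, then $(\theta,\theta v_I-p)\in W$. Since $(1,v_I)\in W$, we get $p\in\Gamma$.

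\medskip
\emph{The lattice has no short vectors.} Suppose that $(0,p)\in W$, where $p$ is a non-zero real vector supported on a set $J$ with $|J|\le n/(10\tau)$. Rescale it so that $p_{j_0}=\max_j|p_j|=1$ for some $j_0$. The space $W$ has a basis in $\Lambda_I\cap2k\mathcal B$. By rounding coefficients, each point of $W$ differs from a point of $\Lambda_I$ by an element of $R_0k\mathcal B$.

Apply this to $(0,xp)$ for $x\in[0,1/2]$. We obtain $\theta_x$ with $|\theta_x|\le R_0kT$ such that
$$d(\theta v_j-xp_j)\le(R_0+1)k\beta\qquad\text{for all }j\in I\text{ and }\theta\in\theta_x+S_I(k).$$
In particular $\theta_x+S_I(k)\subset S_{I\setminus J}((R_0+1)k)$. Let $x$ run through the multiples of $3(R_0+1)k\beta$. Looking at the coordinate $j_0$, we see that these translates are disjoint, and there are at least $n^{1/5}$ of them. By \eqref{eq:double},
$$\mes S_{I\setminus J}(k)\gg n^{1/5}\mes S_I(k).$$
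Thus $\Sigma(I\setminus J,k)\gg n^{1/10}\Sigma(I,k)$, contradicting maximality.

Every non-zero vector of $\Gamma$ therefore has more than $n/(10\tau)$ non-zero integer coordinates. So $\Gamma$ is $R$-admissible with $R:=\max(R_0,10\tau)$, and the proof is complete.

\end{document}
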